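\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PGL}{\mathrm{PGL}_n(\R)}
\newcommand{\Flag}{\mathrm{Flag}(\R^n)}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\bdry}{\partial_\infty \widetilde S}
\newcommand{\Left}{\mathrm{left}}
\newcommand{\Right}{\mathrm{right}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\Hit}{\mathrm{Hit}_n}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sh}{sh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
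\renewcommand{\epsilon}{\varepsilon}

\title[The symplectic form of the Hitchin component as an area]
{The symplectic form of\\ the $\PGL$--Hitchin component as an area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon, S\"ozen and Zeybek computed the Atiyah-Bott-Goldman form of the $\PGL$--Hitchin component in the coordinates associated to an arbitrary maximal geodesic lamination. We give a short proof of their formula. The pairing of two tangent vectors is written as the total area of finitely many polygons in a symplectic vector space. An exact identity then replaces the polygons that cross the lamination by polygons of diagonal matrices, whose areas can be read off.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a closed oriented surface with $\chi(S)<0$. Composing the monodromy of a hyperbolic metric with the irreducible representation $\mathrm{PSL}_2(\R)\to\PGL$ singles out one component of the space of conjugacy classes of homomorphisms $\pi_1(S)\to\PGL$. This is the \emph{Hitchin component} $\Hit(S)$. Hitchin \cite{Hit} showed that it is a cell, and Labourie \cite{Lab} and Fock-Goncharov \cite{FocGon} attached an equivariant curve of flags to each of its points. It carries the \emph{Atiyah-Bott-Goldman symplectic form} $\omega$ of \cite{AtiBot, Gol}.

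Bonahon and Dreyer \cite{BonDre} used the curve of flags to put global coordinates on $\Hit(S)$. These depend on a maximal geodesic lamination $\lambda$, which may have uncountably many leaves, and they are recorded on a trivalent train track $\Psi$ carrying $\lambda$. Each component $U$ of $S-\Psi$ is a triangle, and each corner $s$ of $U$ provides \emph{triangle invariants} $\tau^\theta(U,s)$, indexed by the elements $\theta=(a,b,c)$ of
$$
\Theta_n=\{(a,b,c)\in\Z^3;\ a,b,c\geq1,\ a+b+c=n\}.
$$
Each oriented branch $e$ provides \emph{shearing invariants} $\sigma^a(e)$, for $1\leq a\leq n-1$. The definitions are recalled in \S\ref{sect:Coordinates}.

At a switch $s$, two branches $e_s^\Left$ and $e_s^\Right$, oriented toward $s$, arrive from the left and from the right and continue as a branch $e_s^\Out$; see Figure~\ref{fig:Switch}. Let $U_s$ be the triangle between the two incoming branches, and set
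$$
\bar\tau^a(s)=\sum_{b+c=n-a}\tau^{abc}(U_s,s).
$$
Also choose a corner $s_U$ of each triangle $U$. The purpose of this article is to give a short proof of the following result.

\begin{thm}[Bonahon-S\"ozen-Zeybek \cite{BSZ}]
\label{thm:Main}
For every maximal geodesic lamination $\lambda$ and every trivalent train track $\Psi$ carrying it,
\begin{align*}
\omega
&=\sum_{U}\ \sum_{\theta,\theta'\in\Theta_n}\tfrac12\, C(\theta,\theta')\,d\tau^\theta(U,s_U)\wedge d\tau^{\theta'}(U,s_U)\\
&\quad+\sum_{s}\ \sum_{a,a'=1}^{n-1}C(a,a')\Big(d\sigma^a(e_s^\Left)\wedge d\sigma^{a'}(e_s^\Right)\\
&\hspace{9em}-d\sigma^a(e_s^\Left)\wedge d\bar\tau^{a'}(s)+d\sigma^a(e_s^\Right)\wedge d\bar\tau^{a'}(s)\Big),
\end{align*}
where $U$ ranges over the components of $S-\Psi$ and $s$ over the switches of $\Psi$. The coefficients are the integers $C(a,a')=\min(a,a')\big(n-\max(a,a')\big)$ and, for $\theta=(a,b,c)$ and $\theta'=(a',b',c')$,
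$$
C(\theta,\theta')=
\begin{cases}
a'b-ab'&\text{if }(a-a')(b-b')\geq0,\\
b'c-bc'&\text{if }(b-b')(c-c')\geq0,\\
c'a-ca'&\text{if }(c-c')(a-a')\geq0.
\end{cases}
$$
\end{thm}

Each of these three cases merges two of the six cases listed in \cite{BSZ}. When $n=2$, only the sum $\sum_s d\sigma^1(e_s^\Left)\wedge d\sigma^1(e_s^\Right)$ remains, which is Thurston's intersection form up to normalization.

Theorem~\ref{thm:Main} is proved in \S\ref{sect:Proof}. The argument of \cite{BSZ} reconstructs the variation of the curve of flags from that of the coordinates, using infinite compositions of eruptions and shears. It then estimates a cup-product on finer and finer train tracks, and finally checks that the estimate does not change when the track is refined. None of these three steps occurs here. Two tangent vectors define an affine action of $\pi_1(S)$ on a symplectic vector space, and their pairing is the area of any equivariant polyhedral surface (\S\ref{sect:Area}). We use a surface with one triangle for each component of $S-\Psi$ and one quadrilateral for each switch. The triangles give the first sum in the formula (\S\ref{sect:Triangle}). Each quadrilateral has the area of an explicit quadrilateral of diagonal matrices, up to terms attached to its edges (\S\ref{sect:Slithering}). These terms are infinite series, but they cancel in pairs and never have to be evaluated. Besides the definitions of $\omega$ and of the coordinates, the only outside input is the regular dependence of the curve of flags on the representation (Theorem~\ref{thm:Regularity}).

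Theorem~\ref{thm:Main} was preceded by work of S\"ozen-Bonahon \cite{SozBon} for $n=2$, of Zeybek \cite{Zey} for fixed triangle invariants, and of Sun-Zhang \cite{SunZha} for laminations with finitely many leaves. We use no result of these articles or of \cite{BSZ}, but we keep from \cite{SunZha, BSZ} the idea of attaching a basis to each side of each triangle. The deformations of \S\ref{sect:Triangle} are the eruptions of \cite{SunWieZha}, and the trace computation there is that of \cite{SunZha}, shortened by a symmetry. Summation over the gaps of a lamination goes back to \cite{Bon}. The principle that unipotent jumps do not contribute to the symplectic form is familiar for punctured surfaces from the abelianization of Gaiotto-Moore-Neitzke \cite{GMN}; see also \cite{BerKor}, and \cite{Fen, Betti} for abelianization on closed surfaces when $n=2$. Proposition~\ref{prop:Key}, the main step of our proof, is a form of this principle for infinitely many jumps. Stokes's theorem is used in a related way for Wolpert's formulas in \cite{FilSep, Abl}.

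\section{The Hitchin component and its coordinates}
\label{sect:Coordinates}

\subsection{Flag maps}

Write $E^{(a)}$ for the $a$--dimensional subspace of a flag $E\in\Flag$. A triple $(E,F,G)$ is \emph{maximum-span} if $\R^n=E^{(a)}\oplus F^{(b)}\oplus G^{(c)}$ whenever $a,b,c\geq0$ and $a+b+c=n$. The \emph{ascending} and \emph{descending} flags of a basis are spanned by its initial and final segments, respectively. A maximum-span triple has a \emph{standard basis}, unique up to a common scalar, whose ascending flag is $E$, whose descending flag is $F$, and whose sum spans $G^{(1)}$. We identify a basis up to scalar with the element of $\PGL$ having these vectors as columns.

Let $\bdry$ be the circle at infinity of the universal cover $\wt S$, with the visual distance $d$ defined by a hyperbolic metric and a base point. A Hitchin representation $\rho$ is Anosov, and its limit map is the unique continuous $\rho$--equivariant \emph{flag map} $\F_\rho\colon\bdry\to\Flag$. This map sends triples of distinct points to maximum-span triples \cite{Lab, FocGon}. We need the following special case of a general theorem on Anosov representations.

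\begin{thm}[{\cite[Thm.~6.1]{BCLS}}]
\label{thm:Regularity}
Let $\rho_u$ be a real analytic family of Hitchin representations, defined for $u$ near $0$ in $\R^2$, with flag maps $\F_u$. For some $\nu>0$, the map $u\mapsto\F_u$ is real analytic near $0$ as a map to the space $C^\nu(\bdry,\Flag)$ of $\nu$--H\"older maps.
\end{thm}

In particular, if we embed $\Flag$ in a euclidean space and restrict $u$ to a small closed disk $D$ around $0$, the maps $u\mapsto\F_u(x)$ are uniformly bounded in $C^1(D)$ and
\begin{equation}
\label{eq:Holder}
\|\F_\bullet(x)-\F_\bullet(y)\|_{C^1(D)}=O\big(d(x,y)^\nu\big).
\end{equation}

\subsection{Geodesic laminations and train tracks}
\label{subsect:Tracks}

Let $\wt\lambda$ and $\wt\Psi$ be the preimages of $\lambda$ and $\Psi$ in $\wt S$. The components of $\wt S-\wt\lambda$ are ideal triangles, called \emph{plaques}, and they form finitely many $\pi_1(S)$--orbits.

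The \emph{strip} between two leaves $g$, $g'$ of $\wt\lambda$ (possibly equal) is the linearly ordered set consisting of $g$, $g'$ and the leaves separating them. We always orient the leaves of a strip in parallel. A \emph{gap} is a plaque with two sides in the strip. When travelling from $g$ to $g'$, we enter a gap $T$ through a side $T^-=x_Ty_T$ and leave it through a side $T^+=x_Tz_T$.

As in \cite{BSZ}, the track $\Psi$ is obtained by collapsing the ties of a train track neighborhood of $\lambda$. We use only the following standard consequences; see \cite{PenHar, BonDre}. The components of $\wt S-\wt\Psi$ are triangles and correspond to the plaques, sides to sides and corners to vertices. The leaves running through a branch of $\wt\Psi$ form a strip, whose extreme leaves correspond to the two triangle sides running along that branch. At a switch $s$, the strip of $e_s^\Out$ consists of the strip of $e_s^\Left$ followed by that of $e_s^\Right$. The gap $T$ between these two strips corresponds to $U_s$. Its vertex $x_T$ corresponds to the corner $s$, and lies in the direction of $e_s^\Out$.

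\subsection{Triangle and shearing invariants}

Given a maximum-span triple $(E,F,G)$, choose three bases with ascending flags $E$, $F$, $G$. For $i+j+k=n$, let $[i,j,k]$ be the determinant of the first $i$, $j$ and $k$ vectors of these respective bases. For $(a,b,c)\in\Theta_n$, the projective invariant
\begin{equation}
\label{eq:Tau}
\tau^{abc}=\log\left|\frac{[a+1,b,c-1]\,[a,b-1,c+1]\,[a-1,b+1,c]}{[a-1,b,c+1]\,[a,b+1,c-1]\,[a+1,b-1,c]}\right|
\end{equation}
does not depend on the bases. Then $\tau^{abc}(U,s)$ is its value on $\big(\F_\rho(x),\F_\rho(y),\F_\rho(z)\big)$, where $x$, $y$, $z$ are the vertices of a plaque corresponding to $U$, listed counterclockwise and starting from the corner $s$.

For a gap $T$, let $\Sigma_T$ be the unipotent linear map that fixes $\F_\rho(x_T)$ and sends $\F_\rho(y_T)$ to $\F_\rho(z_T)$. The \emph{slithering map} $\Sigma_{g',g}$ is the limit of $\Sigma_{T_m}\cdots\Sigma_{T_1}$ as the finite set of gaps $T_1,\dots,T_m$, listed in order from $g$ to $g'$, exhausts all gaps between these leaves. By \cite[\S5.1]{BonDre}, the limit exists, it sends the flags at the endpoints of $g$ to those at the corresponding endpoints of $g'$, and $\Sigma_{g'',g'}\Sigma_{g',g}=\Sigma_{g'',g}$ for any three leaves of a strip. By construction, $\Sigma_{\gamma g',\gamma g}=\rho(\gamma)\Sigma_{g',g}\rho(\gamma)^{-1}$ for $\gamma\in\pi_1(S)$.

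If a plaque $T$ has a side $g$ oriented from $y$ to $x$, and third vertex $z$, let $B(T,g)$ be the standard basis of $\big(\F_\rho(x),\F_\rho(y),\F_\rho(z)\big)$. Now lift an oriented branch $e$ to $\wt\Psi$. Let $T$ and $T'$ be the plaques to its left and to its right, and let $g$ and $g'$ be their sides facing each other, oriented like $e$. The bases $B(T',g')$ and $\Sigma_{g',g}B(T,g)$ have the same ascending and descending flags, so they differ by a diagonal matrix. This matrix defines the shearing invariants:
\begin{equation}
\label{eq:Sigma}
B(T',g')=\Sigma_{g',g}\,B(T,g)\diag(d_1,\dots,d_n),
\qquad
\sigma^a(e)=\log\left|\frac{d_a}{d_{a+1}}\right|.
\end{equation}

\begin{rem}
\label{rem:Convention}
Let $z'$ be the third vertex of $T'$. In the basis $B(T,g)$, the lines $\F_\rho(z)^{(1)}$ and $\Sigma_{g,g'}\F_\rho(z')^{(1)}$ are spanned by $(1,\dots,1)$ and $(d_1,\dots,d_n)$. Hence $-d_a/d_{a+1}$ is the $a$--th double ratio of $\big(\F_\rho(x),\F_\rho(y);\F_\rho(z),\Sigma_{g,g'}\F_\rho(z')\big)$, and $\sigma^a(e)$ is the invariant $\sigma^{a(n-a)}(e)$ of \cite[\S\S4.1--4.2]{BSZ}. The preliminary description in \cite[\S3.2]{BSZ} lists $z$ and $z'$ in the other order, which would reverse the sign; see Remark~\ref{rem:Switch}. The ratios in \eqref{eq:Tau} and \eqref{eq:Sigma} have constant sign, so the absolute values are harmless.
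\end{rem}

\section{The symplectic form as an area}
\label{sect:Area}

From now on we fix $V_1,V_2\in T_{[\rho]}\Hit(S)$. We also fix a real analytic family $\rho_u$, $u\in D$, satisfying \eqref{eq:Holder}, with $\rho_0=\rho$ and $\partial_i[\rho_u]_{|u=0}=V_i$. All objects of \S\ref{sect:Coordinates} become functions of $u$.

\subsection{Frames and velocities}

We view the Lie algebra $\g$ of $\PGL$ as the space of matrices modulo scalars. Its Killing form is
$$
K(A,A')=2n\Tr AA'-2\Tr A\,\Tr A'.
$$
Endow $W=\g\oplus\g$ with the symplectic form
$$
\Omega(X,Y)=K(X_1,Y_2)-K(X_2,Y_1).
$$
For a function $f$ on $\Hit(S)$ and $A\in\g$, write $\dot fA=\big(df(V_1)A,\,df(V_2)A\big)\in W$. Then
\begin{equation}
\label{eq:Wedge}
\Omega(\dot fA,\dot f'A')=K(A,A')\,(df\wedge df')(V_1,V_2).
\end{equation}

A \emph{frame} is a $C^1$ map $B\colon D\to\PGL$, and its \emph{velocity} is
$$
v(B)=\big(\partial_1B\,B^{-1},\ \partial_2B\,B^{-1}\big)_{|u=0}\in W.
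$$
Frames form a group, which acts on $W$ by the affine symplectic maps
$$
B\cdot X=\Ad_{B(0)}X+v(B),
$$
and the product rule gives $v(BB')=B\cdot v(B')$. In particular $\gamma\in\pi_1(S)$ acts on $W$ through the frame $u\mapsto\rho_u(\gamma)$.

For a plaque $T$ with side $g$, set $P(T,g)=v\big(B(T,g)\big)$. Reversing the orientation of $g$ multiplies $B(T,g)$ on the right by a constant permutation matrix, and so does not change $P(T,g)$. Since the flag maps are equivariant, $P(\gamma T,\gamma g)=\gamma\cdot P(T,g)$.

\subsection{A polygonal description of the Atiyah-Bott-Goldman form}

The two components $c_1(\gamma)$, $c_2(\gamma)$ of the velocity of $\rho_u(\gamma)$ are the cocycles whose classes in $H^1(S;\g_{\Ad\rho})$ represent $V_1$ and $V_2$. By definition, $\omega(V_1,V_2)$ is their cup-product, paired by $K$ and evaluated on $[S]$. Equivalently \cite{Gol}, it is $\int_SK(\alpha_1\wedge\alpha_2)$ for closed $1$--forms $\alpha_i$ representing these classes.

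Define the area of a closed polygon in $W$ by
$$
\Area(P_1,\dots,P_m)=\tfrac12\sum_{i\in\Z/m}\Omega(P_i,P_{i+1}).
$$
It is invariant under the action of frames. For a triangle, it equals $\frac12\Omega(P_2-P_1,P_3-P_2)$.

\begin{lem}
\label{lem:Area}
Decompose $S$ into polygons, and let $P$ be an equivariant map from the vertices of the lifted decomposition of $\wt S$ to $W$. Then $\omega(V_1,V_2)$ is the sum, over the faces in $S$, of $\Area\big(P(q_1),\dots,P(q_m)\big)$, where $q_1,\dots,q_m$ are the vertices of a lift of the face in counterclockwise order.
\end{lem}

\begin{proof}
Extend $P$, one orbit of cells at a time, to a smooth equivariant map $f=(f_1,f_2)\colon\wt S\to W$ sending each edge into a line segment. Since $f_i(\gamma q)=\Ad_{\rho(\gamma)}f_i(q)+c_i(\gamma)$, the closed form $df_i$ represents $[c_i]$. Therefore
$$
\omega(V_1,V_2)=\int_SK(df_1\wedge df_2)=\int_Sf^*\Omega.
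$$
The constant $2$--form $\Omega$ has the primitive $\frac12\Omega(X,dX)$, whose integral along the segment from $X$ to $Y$ is $\frac12\Omega(X,Y)$. Apply Stokes's theorem to each face.
\end{proof}

\section{Eruptions and the area of a triangle}
\label{sect:Triangle}

\subsection{Infinitesimal eruptions}

Let $(E,F,G)$ be a maximum-span triple. For $A\in\g$, let $AE\in T_E\Flag$ denote the infinitesimal action of $A$ on $E$. Given a tangent vector $\xi$ to $\Flag^3$ at $(E,F,G)$, let $v_{EF}(\xi)\in\g$ be the unique element that moves $E$, $F$ and $G^{(1)}$ as $\xi$ does. This is the derivative $\dot BB^{-1}$ of the standard basis $B$ of $(E,F,G)$. Define $v_{FG}$ and $v_{GE}$ by cyclic permutation.

For $\theta=(a,b,c)\in\Theta_n$, let $\pi_E^\theta$, $\pi_F^\theta$, $\pi_G^\theta$ be the three projections of the direct sum $\R^n=E^{(a)}\oplus F^{(b)}\oplus G^{(c)}$. Their sum is the identity, hence is $0$ in $\g$. Each preserves the flag in its subscript, as well as the three lines $E^{(1)}$, $F^{(1)}$, $G^{(1)}$.

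\begin{lem}
\label{lem:Eruption}
As $\g$--valued linear forms on the tangent space of $\Flag^3$,
$$
v_{FG}-v_{EF}=\sum_\theta d\tau^\theta\,\pi_F^\theta,\quad
v_{GE}-v_{FG}=\sum_\theta d\tau^\theta\,\pi_G^\theta,\quad
v_{EF}-v_{GE}=\sum_\theta d\tau^\theta\,\pi_E^\theta.
$$
\end{lem}

\begin{proof}
Both sides of each equation vanish on the \emph{trivial} vectors $(AE,AF,AG)$, which form a subspace of dimension $n^2-1$. Fix $\theta=(a,b,c)$, drop it from the notation for the projections, and consider $\xi^\theta=(0,0,\pi_FG)$. The above properties of the projections give
$$
v_{EF}(\xi^\theta)=0,\qquad v_{FG}(\xi^\theta)=\pi_F,\qquad v_{GE}(\xi^\theta)=\pi_F+\pi_G=-\pi_E.
$$
We will show that $d\tau^{\theta'}(\xi^\theta)$ is $1$ if $\theta'=\theta$, and $0$ otherwise. This suffices: the equations then hold on each $\xi^\theta$, and these vectors span the tangent space together with the trivial ones, because $n^2-1+\binom{n-1}2=3\binom n2$.

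Along $\xi^\theta$, each vector $w$ of the basis chosen for $G$ has derivative $\pi_Fw$. The derivative of $[i,j,k]$ therefore vanishes if $j\geq b$, since $\pi_Fw\in F^{(b)}$. It also vanishes if $k\leq c$, since $\pi_F$ kills $G^{(c)}$. Among the six determinants in $\tau^\theta$, this leaves only $[a,b-1,c+1]$. Its logarithmic derivative is $1$, because $\pi_Fw\equiv w$ modulo $E^{(a)}\oplus G^{(c)}$. Thus $d\tau^\theta(\xi^\theta)=1$.

If $\theta'\neq\theta$, then $a'>a$, $b'>b$ or $c'>c$. When $b'>b$, all six determinants in $\tau^{\theta'}$ have $j\geq b$, so that $d\tau^{\theta'}(\xi^\theta)=0$. Subtracting from $\xi^\theta$ the trivial vector defined by $\pi_F$ gives $(\pi_GE,0,0)$, and subtracting the one defined by $-\pi_E$ gives $(0,\pi_EF,0)$. The same argument, applied to these two vectors, settles the cases $c'>c$ and $a'>a$.
\end{proof}

\subsection{The contribution of a plaque}

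\begin{prop}
\label{prop:Triangle}
Let the plaque $T$ have vertices $x$, $y$, $z$ in counterclockwise order, and let $\tau^\theta$ be its triangle invariants at the corner $x$. Then
$$
\Area\big(P(T,xy),P(T,yz),P(T,zx)\big)=\sum_{\theta,\theta'}\tfrac12\,C(\theta,\theta')\,(d\tau^\theta\wedge d\tau^{\theta'})(V_1,V_2).
$$
\end{prop}

\begin{proof}
Let $E$, $F$, $G$ be the flags at $x$, $y$, $z$ for $u=0$. By Lemma~\ref{lem:Eruption}, two consecutive sides of the triangle are
\begin{equation}
\label{eq:Sides}
P(T,xy)-P(T,zx)=\sum_\theta\dot\tau^\theta\pi_E^\theta,\qquad
P(T,yz)-P(T,xy)=\sum_\theta\dot\tau^\theta\pi_F^\theta.
\end{equation}
By \eqref{eq:Wedge} and the antisymmetry of the wedge product, the formula holds with $C(\theta,\theta')$ replaced by
$$
\kappa=\tfrac12\big(K(\pi_E^\theta,\pi_F^{\theta'})-K(\pi_F^\theta,\pi_E^{\theta'})\big).
$$
If $a\leq a'$ and $b\leq b'$, then $\pi_F^{\theta'}\pi_E^\theta=\pi_E^{\theta'}\pi_F^\theta=0$. If $a\geq a'$ and $b\geq b'$, the products in the opposite order vanish. In both cases only the term $-2\Tr A\,\Tr A'$ of $K$ survives, and $\kappa=a'b-ab'$. Since the three projections add up to $0$ in $\g$, the number $\kappa$ is unchanged by a cyclic permutation of the subscripts $E$, $F$, $G$. This gives the other two cases in the definition of $C(\theta,\theta')$. At least one of the three cases always applies.
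\end{proof}

\section{Slithering and the area of a polygon}
\label{sect:Slithering}

In this section we work in a fixed strip, on which all constants may depend.

\subsection{Summing over the gaps}

Give each gap the weight $w_T=d(y_T,z_T)^\nu$, with $\nu$ as in \eqref{eq:Holder}. The following estimate is classical; we include a proof for completeness.

\begin{lem}
\label{lem:Summable}
The series $\sum_Tw_T$ converges.
\end{lem}

\begin{proof}
The statement only involves $\bdry$, so we may realize $\lambda$ in the hyperbolic metric that defines $d$. Let $k$ be a geodesic segment joining the extreme leaves of the strip. Place a gap $T$ in the upper half-plane so that $(x_T,y_T,z_T)=(\infty,0,1)$, and let $q_T=ie^{r_T}$ be the point where $k$ meets $T^-$. The numbers $r_T$ are bounded below, since $q_T$ is at bounded distance from $T^+$. Seen from $q_T\in k$, the points $y_T$ and $z_T$ subtend the angle $2\arctan e^{-r_T}$, so that $w_T=O(e^{-\nu r_T})$.

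If $\gamma\in\pi_1(S)$ sends $(x_T,y_T,z_T)$ to $(x_{T'},y_{T'},z_{T'})$, the distance from $\gamma q_T$ to $q_{T'}$ is $|r_T-r_{T'}|$. These triples form finitely many orbits, and only finitely many $\gamma$ bring $k$ within distance $1$ of itself. The number of gaps with $r_T$ in an interval of length $1$ is therefore uniformly bounded, and the series is dominated by a geometric one.
\end{proof}

Call a function $\phi$ from the strip to a normed space \emph{tame} if
$$
\|\phi(g')-\phi(g)\|=O\Big(\sum_{T\text{ between }g\text{ and }g'}w_T\Big).
$$
Tame functions are bounded, so a polynomial expression in tame functions is tame. They also \emph{telescope}:
\begin{equation}
\label{eq:Telescope}
\phi(g')-\phi(g)=\sum_{T\text{ between }g\text{ and }g'}\big(\phi(T^+)-\phi(T^-)\big).
\end{equation}
Indeed, if the sum is restricted to a finite set $\mathcal T$ of gaps, the error is the sum of the increments of $\phi$ over the remaining substrips. This error is $O\big(\sum_{T\notin\mathcal T}w_T\big)$, with $T$ between $g$ and $g'$, and tends to $0$.

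\begin{lem}
\label{lem:Tame}
Each slithering map $\Sigma_{h,g}$ is a $C^1$ function of $u$. For every leaf $g$ of the strip and every $X\in W$, the function $h\mapsto\Sigma_{h,g}\cdot X$ is tame.
\end{lem}

\begin{proof}
We have $\Sigma_T=N\big(\F_u(x_T),\F_u(y_T),\F_u(z_T)\big)$, where $N(E,F,G)$ is a smooth function on the set of triples with $F$ and $G$ transverse to $E$, and $N(E,F,F)=\Id$. The leaves of the strip cross a compact segment, so $y_T$ and $z_T$ stay a definite distance away from $x_T$. The triples involved therefore stay in a compact subset of the domain of $N$, on which $N$ and its derivative are Lipschitz. By \eqref{eq:Holder}, there is a constant $M$ such that
$$
\|\Sigma_T-\Id\|\leq Mw_T
$$
in the Banach algebra of matrix-valued $C^1$ functions on $D$.

Inserting one more factor $\Sigma_T$ into a finite product of distinct factors thus changes it by at most $Mw_T\exp(M\sum_{T'}w_{T'})$. If $g$ is the first leaf of the strip, it follows that the products defining $\Sigma_{h,g}$ converge in this algebra, and that $h\mapsto\Sigma_{h,g}$ is tame. Since $\det\Sigma_{h,g}=1$, the point $\Sigma_{h,g}\cdot X$ is a polynomial in the value and first derivatives of $\Sigma_{h,g}$ at $u=0$, and is tame as well. The case of any other leaf $g$ follows from the composition rule for slithering maps.
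\end{proof}

\subsection{Shifts and defects}

A frame is \emph{adapted} to a leaf oriented from $y$ to $x$ if, for every $u$, its ascending flag is $\F_u(x)$ and its descending flag is $\F_u(y)$. The next lemma is the algebraic reason for Theorem~\ref{thm:Main}.

\begin{lem}
\label{lem:Flat}
Let $T$ be a gap, let $B$ be adapted to $T^-$, and let $B'$ be adapted to $T^-$ or to $T^+$. Then $\Area\big(v(B),v(\Sigma_TB),v(B')\big)=0$.
\end{lem}

\begin{proof}
Acting by $B^{-1}$, we see that this area is $\frac12\Omega\big(v(B^{-1}\Sigma_TB),v(B^{-1}B')\big)$. Suppose that $x_T$ is the positive endpoint of $T^\pm$. For every $u$, the matrices $B^{-1}\Sigma_TB$ and $B^{-1}B'$ are upper triangular, and the first is unipotent. The components of their velocities are thus strictly upper triangular and upper triangular, respectively, and $K$ pairs such matrices to $0$. If $x_T$ is the negative endpoint, replace ``upper'' by ``lower''.
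\end{proof}

Let $B$ and $B'$ be adapted to leaves $g$ and $g'$ of the strip. Then $B'=\Sigma_{g',g}B\Delta$ for a diagonal frame $\Delta$, and we define the \emph{shift} $\sh(B,B')=v(\Delta)$. Since diagonal matrices commute,
$$
\sh(B,B'')=\sh(B,B')+\sh(B',B'').
$$

Next set $X=v(B)$, $X'=v(B')$ and $X_h=\Sigma_{h,g}\cdot X=v(\Sigma_{h,g}B)$. Consider the infinite polygon that follows the points $X_h$ from $X$ to $X_{g'}$, steps to $X'$, and returns to $X$. Its area is the \emph{defect}
$$
\epsilon(B,B')=\tfrac12\Big(\sum_T\Omega(X_{T^-},X_{T^+})+\Omega(X_{g'},X')+\Omega(X',X)\Big),
$$
where $T$ ranges over the gaps met from $g$ to $g'$. The series converges absolutely, because $\Omega(X_{T^-},X_{T^+})=\Omega(X_{T^-},X_{T^+}-X_{T^-})=O(w_T)$ by Lemma~\ref{lem:Tame}.

The defect depends only on $X$, $X'$ and the unoriented leaves $g$, $g'$. It is also invariant under $\pi_1(S)$. Indeed, $\gamma$ moves the whole polygon by an affine symplectic map. The linear part preserves each term, and a translation by $Y$ adds
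$$
\tfrac12\,\Omega\Big(Y,\ \sum_T(X_{T^+}-X_{T^-})+(X'-X_{g'})+(X-X')\Big),
$$
which is $0$ by \eqref{eq:Telescope}.

\subsection{Reduction to diagonal matrices}

\begin{prop}
\label{prop:Key}
Let $B_1,\dots,B_m$ be frames adapted to leaves of a strip, taken in any order, and let $p_i=\sh(B_1,B_i)$. Then
$$
\Area\big(v(B_1),\dots,v(B_m)\big)+\sum_{i\in\Z/m}\epsilon(B_i,B_{i+1})=\Area(p_1,\dots,p_m).
$$
In particular, taking $m=2$, we have $\epsilon(B',B)=-\epsilon(B,B')$.
\end{prop}

\begin{proof}
Let $g_1$ be the leaf of $B_1$, and set $Z_h=v(\Sigma_{h,g_1}B_1)$. Consider two consecutive frames $B=B_i$ and $B'=B_{i+1}$, with $g$, $g'$, $X$, $X'$, $X_h$ as above.

For a gap $T$ met from $g$ to $g'$, the quadrilateral $(Z_{T^-},Z_{T^+},X_{T^+},X_{T^-})$ splits along its diagonal $Z_{T^-}X_{T^+}$ into two triangles. Both have area $0$ by Lemma~\ref{lem:Flat}. In other words,
$$
\Omega(X_{T^-},X_{T^+})-\Omega(Z_{T^-},Z_{T^+})=\Omega(Z_{T^+},X_{T^+})-\Omega(Z_{T^-},X_{T^-}).
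$$
The function $h\mapsto\Omega(Z_h,X_h)$ is tame, so the right-hand side telescopes:
$$
\sum_T\Omega(X_{T^-},X_{T^+})=\sum_T\Omega(Z_{T^-},Z_{T^+})+\Omega(Z_{g'},X_{g'})-\Omega(Z_g,X).
$$
By the definition of shifts, the frame $\Sigma_{g',g_1}B_1$ sends the triangle $(0,p_i,p_{i+1})$ to $(Z_{g'},X_{g'},X')$. Comparing areas gives
$$
\Omega(Z_{g'},X_{g'})+\Omega(X_{g'},X')=\Omega(p_i,p_{i+1})+\Omega(Z_{g'},X').
$$
Combining the last two equations with the definition of the defect, we obtain
$$
\Omega(X,X')+2\epsilon(B,B')=\Omega(p_i,p_{i+1})+\Omega(Z_{g'},X')-\Omega(Z_g,X)+\sum_T\Omega(Z_{T^-},Z_{T^+}).
$$
Now sum over $i\in\Z/m$. The second and third terms on the right cancel around the cycle. So do the series, because a closed circuit in the strip crosses each gap equally often in the two directions.
\end{proof}

\section{Proof of the main theorem}
\label{sect:Proof}

\subsection{A decomposition dual to the train track}

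Inside each component $U$ of $S-\Psi$, draw a small triangle with one vertex facing each side of $U$. Across each branch of $\Psi$, draw an edge joining the two vertices that face the sides running along this branch. We draw these edges outside of the small triangles, and disjoint except at their endpoints. The remaining faces are quadrilaterals, one around each switch, as in Figure~\ref{fig:Switch}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.9]
\fill[gray!25] (-.6,-2) -- (0,-2.9) -- (.6,-2) -- cycle;
\draw[very thick,->] (0,0) -- (0,1.6) node[above] {$e_s^\Out$};
\draw[very thick] (-2.6,-2.3) node[left] {$e_s^\Left$} .. controls (-1,-1.6) and (0,-1) .. (0,0);
\draw[very thick] (2.6,-2.3) node[right] {$e_s^\Right$} .. controls (1,-1.6) and (0,-1) .. (0,0);
\draw (-1.7,.8) -- (-.6,-2) -- (.6,-2) -- (1.7,.8) -- cycle;
\draw (-.6,-2) -- (0,-2.9) -- (.6,-2);
\fill (-1.7,.8) circle (2pt) node[left] {$q_1$};
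\fill (-.6,-2) circle (2pt) node[below left] {$q_2$};
\fill (.6,-2) circle (2pt) node[below right] {$q_3$};
\fill (1.7,.8) circle (2pt) node[right] {$q_4$};
\fill (0,-2.9) circle (2pt);
\node[right] at (0,0) {$s$};
\node at (0,-1.55) {$U_s$};
\end{tikzpicture}
\caption{The quadrilateral around a switch $s$, and the small triangle in $U_s$.}
\label{fig:Switch}
\end{figure}

By \S\ref{subsect:Tracks}, each vertex of the lifted decomposition corresponds to a plaque $T$ with a side $g$. We assign to it the point $P(T,g)$. This assignment is equivariant, so Lemma~\ref{lem:Area} applies. By Proposition~\ref{prop:Triangle}, the small triangles contribute the first sum in Theorem~\ref{thm:Main}.

\subsection{The contribution of a switch}

Lift a switch $s$, and orient the leaves through it like $e_s^\Out$. Let $B_1,\dots,B_4$ be the frames $B(T,g)$ of the vertices $q_1,\dots,q_4$ of Figure~\ref{fig:Switch}, which occur counterclockwise. These frames are adapted to leaves of the strip of $e_s^\Out$.

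Let $H_a\in\g$ be the diagonal matrix whose first $a$ entries are $1$ and whose other entries are $0$. Note that
\begin{equation}
\label{eq:Cartan}
K(H_a,H_{a'})=2n\min(a,a')-2aa'=2\,C(a,a').
\end{equation}

\begin{lem}
\label{lem:Shifts}
We have $\epsilon(B_2,B_3)=0$, and the three consecutive shifts are
\begin{gather*}
L=\sh(B_1,B_2)=\sum_a\dot\sigma^a(e_s^\Left)H_a,\qquad
R=\sh(B_3,B_4)=\sum_a\dot\sigma^a(e_s^\Right)H_a,\\
M=\sh(B_2,B_3)=-\sum_a\dot{\bar\tau}^a(s)H_a.
\end{gather*}
\end{lem}

\begin{proof}
The formulas for $L$ and $R$ are the derivative of \eqref{eq:Sigma}. Let $T$ be the plaque corresponding to $U_s$, with vertices $x$, $y$, $z$ listed counterclockwise from the corner $s$. The frames $B_2$ and $B_3$ are adapted to its sides $xy$ and $xz$, both oriented toward $x$. The only gap between them is $T$, so $\epsilon(B_2,B_3)$ is the area of a triangle as in Lemma~\ref{lem:Flat}, and vanishes.

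Write $B_3=\Sigma_TB_2\Delta$. The frame $B_2^{-1}B_3=(B_2^{-1}\Sigma_TB_2)\Delta$ is upper triangular with diagonal part $\Delta$. Hence $M=v(\Delta)$ is the diagonal part of
$$
v(B_2^{-1}B_3)=\Ad_{B_2(0)}^{-1}\big(v(B_3)-v(B_2)\big)=-\sum_\theta\dot\tau^\theta(U_s,s)\Ad_{B_2(0)}^{-1}\pi_E^\theta,
$$
where $E=\F_\rho(x)$ and the last equality is \eqref{eq:Sides}. Finally, $\pi_E^{abc}$ is a projection onto $E^{(a)}$, so its matrix in the basis $B_2(0)$ has diagonal part $H_a$.
\end{proof}

\begin{rem}
\label{rem:Switch}
Since $\sh(B_1,B_4)=L+M+R$, we recover the differential of the switch relation $\sigma^a(e_s^\Out)=\sigma^a(e_s^\Left)+\sigma^a(e_s^\Right)-\bar\tau^a(s)$, with the same signs as in \cite{BSZ}. This confirms the convention of Remark~\ref{rem:Convention}.
\end{rem}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Key} and Lemma~\ref{lem:Shifts}, the quadrilateral around $s$ contributes
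$$
\Area(0,\,L,\,L+M,\,L+M+R)-\epsilon(B_1,B_2)-\epsilon(B_3,B_4)-\epsilon(B_4,B_1)
$$
to $\omega(V_1,V_2)$. The three defects belong to the edges that cross $\Psi$. Since defects are $\pi_1(S)$--invariant and independent of the orientation of the leaves, each depends only on the corresponding oriented edge in $S$. Every such edge occurs exactly twice in the boundaries of the quadrilaterals, once in each direction. The defect is antisymmetric, so all defects cancel in the sum over the switches.

What remains at $s$ is
$$
\Area(0,\,L,\,L+M,\,L+M+R)=\tfrac12\big(\Omega(L,R)+\Omega(L,M)-\Omega(R,M)\big).
$$
By \eqref{eq:Wedge}, \eqref{eq:Cartan} and Lemma~\ref{lem:Shifts}, this is the value on $(V_1,V_2)$ of the term indexed by $s$ in the second sum of Theorem~\ref{thm:Main}. Adding the contributions of the small triangles completes the proof.
\end{proof}

\end{document}
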